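# Straight-line Drawability of a Planar Graph Plus Three Edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** A topological graph is $k$-skew if deleting at most $k$ edges removes all its crossings. Eades, Hong, Liotta, Katoh and Poon characterized the 1-skew graphs on the sphere that have an embedding preserving straight-line drawing, and asked for an extension to $k>1$. We prove that for every $k\ge3$ the corresponding decision problem is $\exists\mathbb R$-complete, on the sphere and in the plane. We also show that some 3-skew graphs need a grid of doubly exponential size, and we give a linear-time test for all 1-skew graphs with a prescribed external face. The case $k=2$ remains open.

## 1 Introduction

This paper asks how many edges can be added to a plane graph before it becomes hard to decide whether the result can be straightened.

The question arises in the planarization approach to graph drawing, which embeds a large planar subgraph and then routes the few remaining edges through it. For one remaining edge, Eades et al. [7] proved that a simple consistency condition, testable in linear time, decides whether some straight-line drawing has the same embedding on the sphere. They posed two problems. One is to treat a prescribed external face, which they did only for maximal graphs. The other is to extend their theorem to $k>1$ remaining edges.

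We solve the first problem, and we settle the complexity of the second for every $k\neq2$.

- For every $k\ge3$, straight-line drawability of $k$-skew topological graphs is $\exists\mathbb R$-complete (Theorem 1). So no characterization can be tested in polynomial time unless $\mathrm P=\mathrm{NP}$, and the problem is not even in NP unless $\mathrm{NP}=\exists\mathbb R$.
- Some drawable 3-skew graphs need a grid of doubly exponential size (Theorem 2).
- We characterize all 1-skew graphs that are drawable with a prescribed external face, with a linear-time test (Theorem 3).

Drawability of unrestricted topological graphs is $\exists\mathbb R$-complete by the work of Mnëv and Shor [12, 16]. Hardness is also known with a bounded number of crossings per edge [14], and for pseudo-segments whose intersection graph has bounded chromatic number [9]. Neither restriction bounds the skewness, and we know of no earlier hardness result for any fixed $k$. On the positive side, Thomassen [17] characterized the drawable graphs with at most one crossing per edge. Arroyo, Bensmail and Richter [3] characterized the drawings that extend to pseudoline arrangements. Di Giacomo et al. [6] drew $k$-skew graphs with at most $2k$ bends per edge.

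The closest work concerns *aligned graphs*, in which a plane graph is to be straightened together with some pseudolines. This is always possible for one pseudoline [5, 11], and Theorem 3 is a short deduction from that fact. Radermacher, Rutter and Stumpf [13] gave a counterexample for two pseudolines by multiplying inequalities around their crossing. Our rings use the same principle. Our reduction also shows that straightening an aligned graph with three pseudolines is $\exists\mathbb R$-hard. Two further ideas are borrowed: repeated squaring to pass from equations to strict inequalities (see [15]), and a tiny global slack that makes many constraints nearly tight (see [2]).

Section 2 fixes terminology, and Section 3 proves the main theorem. Section 4 treats grid size and the case $k=1$. Section 5 lists open problems.

## 2 Preliminaries

As in [7], a *topological graph* is a drawing of a simple graph in which edges are simple arcs that avoid other vertices. Edges do not touch tangentially, adjacent edges do not cross, and no three edges share a crossing. The graph is given by its planarization and its faces. It is *$k$-skew* if deleting at most $k$ edges leaves no crossing.

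A topological graph is *$\mathbb R^2$-stretchable* if a homeomorphism of the plane maps it to a straight-line drawing. It is *$\mathbb S^2$-stretchable* if a homeomorphism of the sphere $\mathbb R^2\cup\{\infty\}$ does so. The first property implies the second.

The class $\exists\mathbb R\supseteq\mathrm{NP}$ consists of the problems that reduce in polynomial time to the existential theory of the reals. We use three known results.

**Fact 1** [1]. It is $\exists\mathbb R$-hard to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[1/2,2]$.

**Fact 2** [4]. Consider a bounded subset of $\mathbb R^r$ defined by a constant number of polynomial equations and weak inequalities, of constant degree and with $b$-bit integer coefficients. It lies within distance $2^{b2^{O(r)}}$ of the origin.

**Fact 3** [5, 11]. Let $L$ be a simple curve that goes to infinity at both ends. Suppose that each edge of a plane graph meets $L$ in at most one point, which is an endpoint or a crossing. Then the graph together with $L$ is homeomorphic to a straight-line drawing together with a line.

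## 3 Straight-line drawability of a 3-skew embedding

**Theorem 1.** *For every $k\ge3$, it is $\exists\mathbb R$-complete to decide whether a $k$-skew topological graph is $\mathbb S^2$-stretchable. The same holds for $\mathbb R^2$-stretchability.*

Membership is routine. Given the vertex coordinates, a real RAM computes the planarization and compares it with the input in polynomial time, and this suffices by [8].

For hardness, we turn a system as in Fact 1 into a 3-skew graph $G$. If the system is solvable, then $G$ is $\mathbb R^2$-stretchable. Otherwise $G$ is not even $\mathbb S^2$-stretchable. The proof has the following steps.

**Modules.** We wind a plane graph around the crossings of three edges. Numbers are represented by the directions of its vertices (Subsection 3.1).

**Inequalities and drawings.** Each module forces an inequality between these numbers (Subsection 3.2). Slightly stronger inequalities suffice for a drawing (Subsection 3.3).

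**Algebraic preparation.** We compress the system into one inequality between sums of monomials (Subsection 3.4).

**The reduction.** Each monomial makes the numbers decrease by a proportional amount, and the rest of the graph limits the total decrease (Subsection 3.5).

### 3.1 Stages and modules

The three special edges $X,Y,Z$ are long segments on the $x$-axis, the $y$-axis and the line $y=x+\eta$, for a small $\eta>0$. Outside a small disc they form six *arms*, which bound six sectors. Let $Q_1,\dots,Q_4$ be the quadrants. Each of $Q_1$ and $Q_3$ contains a *low* sector next to $X$ and a *high* sector next to $Y$. A vertex is low or high according to its sector.

The other edges are of two kinds. A *blade* runs counterclockwise from its *tail* in $Q_1$ to its *head* in $Q_3$, or from its tail in $Q_3$ to its head in $Q_1$. A *gate* joins two leaves, and runs from $Q_2$ across $Q_3$ to $Q_4$, or from $Q_4$ across $Q_1$ to $Q_2$.

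A *bundle* is a sequence of blades from the same quadrant. We write it as a word in three letters:

- $F(p,q)$ has tail $p$ and head $q$;
- $T(p)$ has tail $p$, and its head is a new low leaf;
- $H(q)$ has head $q$, and its tail is a new high leaf.

These new leaves are *loose* ends, and all other ends are *attached*. Named vertices such as $p$ and $q$ are *terminals*. The symbol $1$ denotes a new low leaf when used as a tail, and a new high leaf when used as a head. Such ends count as attached.

**Stages.** A *stage* is one of the following.

- A *shift* is a single bundle.
- A *ring* consists, in cyclic order, of a first bundle from $Q_1$, a gate across $Q_3$, a second bundle from $Q_3$, and a gate across $Q_1$.
- An *open ring* is a ring without the gate across $Q_1$.

Each terminal is a head in one stage and a tail in one later stage. It *waits* during any stage in between.

We draw successive stages in successive concentric annuli, going outwards. The attached tails of a stage lie on its inner circle and the attached heads on its outer circle, counterclockwise in order of appearance. The edges are non-crossing counterclockwise spirals between the circles, in the listed order. To obtain a loose end, first route the blade to the corresponding end of a neighbouring letter, if there is one, and then shorten it. A waiting terminal is dragged outwards beside the spirals.

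All crossings are then on $X,Y,Z$. Along each arm they are ordered as follows.

- **(O1)** Earlier stages are nearer to the centre.
- **(O2)** Within a bundle, later blades are nearer.
- **(O3)** A gate is nearer than the bundle before it and farther than the bundle after it. On $Z$ in $Q_1$, the first bundle of an open ring is nearer than the second.

Inside a sector the drawing consists of disjoint arcs and stars attached to the arms. So these orders determine the embedding, with the ends of $X,Y,Z$ on the external face.

**Modules.** A *module* consists of one ring or open ring and some shifts. Its inputs and outputs are terminals in $Q_1$. Fix integers $n,M\ge2$. There are eight kinds of module.

| Module | First bundle | Second bundle | Inequality |
|---|---|---|---|
| square | $T(p)H(1)$ | $T(\bar p)H(q)$ | $q<p^2$ |
| root | $T(p)H(q)$ | $T(1)H(\bar q)$ | $q^2<p$ |
| half | $F(p,q)$ | $T(1)H(1)$ | $q<p/2$ |
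| double (open ring) | $T(p)H(1)$ | $T(1)H(q)$ | $q<2p$ |
| boost (open ring) | $T(p)H(1)$ | $T(\bar p)H(q)$ | $q<p+p^2$ |
| spread | $\mathcal S$ | $T(1)H(\bar q)$ | (1) |
| probe | $\mathcal P$ | $T(1)H(\bar q)$ | (2), (3) |
| collect | $\mathcal C$ | $T(1)H(\bar q)$ | (4) |

The three long words are
$$\mathcal S=F(p,q_0)\,H(r_1)\,T(p)H(r_2)\cdots T(p)H(r_{Mn-1}),$$
$$\mathcal P=F(p_0,q_0)\prod_{i=1}^n\Big([H(q_i)T(p_{i-1})]^{m_i}\,F(p_i,q_i)\Big),$$
$$\mathcal C=T(p_0)H(q)\prod_{i=1}^n[T(p_i)H(q)]^M .$$
Here $r_1,\dots,r_{Mn-1}$ lists $q_1,\dots,q_{n-1}$ in order, $M$ times each, followed by $M-1$ copies of $q_n$. The integers $m_i\ge0$ are the parameters of the probe.

The shifts of a module are as follows.

- If $\bar p$ occurs, two shifts before the ring copy the input $v$. The first is $F(v,\bar p)F(v,v')$. The second is $F(v',p)$, during which $\bar p$ waits.
- If $\bar q$ occurs, three shifts of $F$-blades follow the ring. The first carries each terminal head of the first bundle to a new terminal in $Q_1$. Meanwhile $\bar q$ waits and takes the last place in counterclockwise order. The second carries all these terminals, including $\bar q$, to $Q_3$, with the last two blades sharing their head. The third carries the resulting terminals back to $Q_1$.
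- In a half module, one shift carries $q$ back to $Q_1$.

We use the letters $p$ and $q$ also for the corresponding inputs and outputs of the whole module.

A *chain* is a sequence of modules in which the outputs of each are the inputs of the next. It begins with a shift $F(1,p)$ from $Q_3$ and ends with a shift $T(q)$. All terminals are low, except that the last one may be declared high if the last module is a double. A chain together with $X,Y,Z$ is a 3-skew topological graph.

### 3.2 The inequalities forced by a drawing

Take a straight-line drawing of a chain with the same embedding on the sphere. The order of the crossings along every edge is preserved. After an affine map, $X$ and $Y$ lie on the axes with their arms in the original directions. Then $Z$ crosses the negative $x$-axis and the positive $y$-axis, so after scaling it lies on a line $y=x+\eta$ with $\eta>0$.

Every other edge crosses two consecutive half-axes in the prescribed order, so its ends lie in the prescribed quadrants. The *value* of a vertex $(x,y)$ in $Q_1\cup Q_3$ is $y/x$. We denote a terminal and its value by the same letter.

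**Lemma 1.** *The first terminal has value less than $1$, and a high terminal has value greater than $1$. The inputs and outputs of the first five modules satisfy the inequalities in the table. A spread satisfies*
$$\prod_{i=1}^n q_i^M<(p-q_0)\,p^{Mn-2}.\tag{1}$$
*A probe satisfies $q_i<p_i$ for all $i$, and*
$$q_n^2<p_0\prod_{i=1}^n\Big(\frac{p_{i-1}}{q_i}\Big)^{m_i}.\tag{2}$$
*If $p_0<\dots<p_n$, it also satisfies*
$$q_n^2<(p_0-q_0)\prod_{i=1}^n\Big(\frac{p_{i-1}}{q_i}\Big)^{m_i}\frac{p_i-q_i}{p_i-p_{i-1}}.\tag{3}$$
*A collect satisfies*
$$q^{Mn+2}<p_0\prod_{i=1}^n p_i^M.\tag{4}$$

*Proof.* We describe blades from $Q_1$; those from $Q_3$ are treated by a half-turn. A blade lies on a line $y=\sigma x+c$ with $\sigma,c>0$, and meets the $x$-axis at distance $d=c/\sigma$ from the origin. If its tail has abscissa $\xi$ and value $p$, and its head has value $q$, then
$$c=(p-\sigma)\xi,\qquad q<\sigma<p .$$
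In particular, values decrease along blades. By (O2), both $c$ and $d$ decrease along a bundle. Let primes refer to the preceding blade of the bundle. We have three rules.

(a) A blade with tail $p$ has $c<p\xi$. The blade $F(p,q)$ has $c<(p-q)\xi$.

(b) A blade with head $q$ has $d<c/q<c'/q$. A blade with tail $p$ has $c<pd<pd'$.

(c) If $F(p,q)$ follows a blade with tail $p'<p$, then $c<c'(p-q)/(p-p')$.

To see (c), note that the preceding blade cuts a triangle off the wedge between the $y$-axis and the ray of value $p$. The blade $F(p,q)$ meets the $y$-axis on this triangle and cannot cross its predecessor, so its tail lies in the triangle. Hence $p\xi<\sigma'\xi+c'<p'\xi+c'$, and (a) gives (c).

The rules remain true when the symbol $1$ is read as the number $1$. A tail $1$ occurs only in $Q_3$. Its blade crosses $Z$ before the negative $y$-axis, so the tail lies above $Z$ and has value less than $1$. A blade with a high head either passes from above $Z$ to below it while moving left, or from below to above while moving right. In both cases $\sigma>1$, and the rules use only $\sigma>q$. The same observations prove the first sentence of the lemma.

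Define the *gain* of a bundle as $d$ of its last blade divided by $\xi$ of its first blade. Applying the rules letter by letter gives these strict upper bounds on the gain:

- $p/q$ for $T(p)H(q)$, and $p/q-1$ for $F(p,q)$;
- $(p-q_0)p^{Mn-2}/\prod_l r_l$ for $\mathcal S$;
- the right side of (2) divided by $q_n$ for $\mathcal P$, and likewise for (3) when the $p_i$ increase;
- the right side of (4) divided by $q^{Mn+1}$ for $\mathcal C$.

By (O3), the first tail of a bundle lies in the triangle that the preceding gate cuts off its quadrant. Its $\xi$ is therefore less than the last $d$ of the other bundle. So in a ring the product of the two gains exceeds $1$. This gives the stated inequalities for the terminals of the ring, with one factor $p$ replaced by $\bar p$, or one factor $q$ or $q_n$ replaced by $\bar q$, where these occur.

Now consider an open ring with bundles $T(p)H(1)$ and $T(p^*)H(q)$, where $p^*$ is $1$ or $\bar p$. Let $\xi$ be the abscissa of $p$. The remaining gate and the rules show that $H(q)$ lies on a line $y=\sigma x-c$ with $\sigma>q$ and $c<pp^*\xi$.

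The terminal $q$ is the tail of a blade $f$ of a later stage. The blades $H(q)$ and $f$ and the two axes bound a quadrilateral in $Q_1$, whose corners lie on or above the line of $H(q)$. By (O1), $T(p)$ meets the $y$-axis on this quadrilateral, so $p$ lies inside it. Thus $p\xi>\sigma\xi-c$, which gives $q<p+pp^*$.

Finally, values decrease along the shifts of a module. The input is thus at least $p$ and $\bar p$, each output is at most the corresponding head, and the last output is at most $\bar q$. Substituting the inputs and outputs therefore preserves every inequality. ∎

### 3.3 Drawing a chain

Call values for the inputs and outputs of a module *admissible* if the following holds.

- For the first five modules, the inequality in the table holds.
- For a spread, $q_0<p<q_1<\dots<q_n$, and (1) holds with its right side divided by $(1+p/q_1)^{Mn}$.
- For a probe, $q_0<p_0<q_1<p_1<\dots<q_n<p_n$, and (3) holds with both occurrences of $p_{i-1}$ in the $i$th factor replaced by $q_{i-1}$.
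- For a collect, $p_0<\dots<p_n<q$, and (4) holds with its right side divided by $(1+p_n/q)^{Mn}$.

**Lemma 2.** *Suppose that the inputs and outputs of all modules of a chain are given admissible values, in $(0,1)$ for low terminals and above $1$ for a high one. Then the chain is $\mathbb R^2$-stretchable.*

*Proof.* We work with $\eta=0$ and move $Z$ slightly upwards at the end.

**Values.** Give the remaining terminals values close to those of the corresponding inputs or outputs. Choose them to decrease along $F$-blades and to increase counterclockwise within each quadrant of each circle. Give $\bar q$ the value of the last head of the first bundle. Treat a tail $1$ as a number slightly below $1$, and a head $1$ as a number slightly above $1$.

All conditions are strict, so the inequalities still hold at the rings. Moreover, the direction of a waiting terminal lies outside the angular range of every blade of the shift during which it waits.

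**Bundles.** We first draw each bundle alone, with its attached heads at infinity. Fix $\lambda<1$ close to $1$. Put the first tail at abscissa $1$ on the ray of its value. For each new attached tail, take the point where the ray of its value meets the latest blade with an attached tail, and multiply this point by $\lambda$. Draw the blades as follows.

- $F(p,q)$ is the ray of slope $q$ from $p$.
- $H(q)$ is a ray of slope $q$ with $c=\lambda c'$.
- An initial $T(p)$ has a very small positive slope. Any other $T(p)$ has $d=\lambda d'$.

Loose ends are placed just beyond the adjacent axis.

Both $c$ and $d$ decrease along the bundle. Indeed, a non-initial $F$ or $H$ has smaller $c$ than its predecessor, and at least the same slope. A non-initial $T(p)$ follows some $H(q)$ with $q>p$, so it has smaller $d$ and smaller slope.

Hence the blades are disjoint in $Q_2$. In $Q_3$ the rays are disjoint because their slopes do not decrease. In $Q_1$ each blade with an attached tail lies under the previous such blade. Short loose ends create no crossing. Every attached tail has abscissa at most $1$ and is visible from the origin.

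To estimate the gain, consider a $T(p)$ that follows $H(q)$. Let $c''$ belong to the blade before this $H(q)$. Then $T(p)$ has $\xi\ge\lambda c''/p$ and $d=\lambda^2c''/q$, so its slope is
$$\frac{p}{1+d/\xi}\ \ge\ \frac{p}{1+p/q}.$$
In $\mathcal P$ we use a better bound. Successive blades from one tail have increasing slopes, so every blade from $p_{i-1}$ has slope at least $q_{i-1}$. Thus each pair $H(q_i)T(p_{i-1})$ multiplies $c$ by at least $\lambda^2q_{i-1}/q_i$, and $F(p_i,q_i)$ multiplies it by at least $\lambda(p_i-q_i)/(p_i-q_{i-1})$.

So the gains of $T(p)H(q)$ and $F(p,q)$ can be brought arbitrarily close to their bounds in Lemma 1. In the limit, the gains of $\mathcal S,\mathcal P,\mathcal C$ are at least their bounds modified as in the definition of admissibility.

**Stages.** In a ring, admissibility now makes the product of the gains greater than $1$. Scale the second bundle so that the first $\xi$ of each bundle is less than the last $d$ of the other. In each of $Q_1$ and $Q_3$, a vertical line then separates the two bundles. We draw the gate very close to that line.

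In an open ring, scale the second bundle so that its first $\xi$ is just below the last $d$ of the first bundle, and insert the one gate. Since $q<p+pp^*$, the tail $p$ lies above the line of $H(q)$. So does the whole part of the first bundle in $Q_1$.

Cut each ray $H(1)$ after it has crossed $Z$. We now have a crossing-free *model* of each stage. It crosses the arms as prescribed, and its terminal tails are visible from the origin.

**Gluing.** We add the stages from last to first. The invariant is that every drawn terminal whose incoming blades are still missing has its assigned value and is visible from the origin.

To add a stage, enlarge the current drawing by a factor $\rho$ and insert the model of the stage. Replace each ray by the segment from its tail to its head. As $\rho\to\infty$, these segments converge to the rays on bounded sets and stay within bounded distance of them. Rays with different heads have different directions, and segments with the same head meet only there. So for large $\rho$ the new edges do not cross each other, and they cross the arms as in the model.

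After rescaling by $1/\rho$, every new edge converges either to the origin or to the radial segment that ends at its head. By the invariant, this segment meets the old drawing only at the head. The old edges at that head are not radial. So for large $\rho$ no new edge crosses an old one, and (O1) holds. The new tails and any waiting terminal are visible from the origin, so the invariant is maintained.

The final drawing satisfies (O1)–(O3), and hence has the required embedding. ∎

**Scaling by a constant.** Let $j\ge0$. A sequence of $j$ roots, a double or a half, and $j$ squares forces $q<2^{\pm2^j}p$. Exchanging roots and squares gives $q<2^{\pm2^{-j}}p$. For a dyadic rational $\alpha$, we concatenate these sequences according to the binary digits of $|\alpha|$. The result is a *scaler by $2^\alpha$*. It forces $q<2^\alpha p$, and its size is polynomial in the number of digits.

Conversely, suppose that $p<1$ and $q<2^\alpha p<1$. The intermediate values that give equality in every module lie in $(0,1)$. Lowering them slightly, one after the other, gives admissible values.

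### 3.4 A single inequality

Fix a system as in Fact 1. From now on, "polynomial" refers to the size of this system.

**Lemma 3.** *In polynomial time one can compute a polynomially bounded integer $\ell$, and a polynomial $P(y_1,\dots,y_r)$ of degree $4$ with polynomially bounded integer coefficients, such that the following holds with $\Lambda=2^{2^{\ell+3}}$.*

1. *If the system is solvable, then $P(y)\le-1/\Lambda$ for some $y\in[1/\Lambda,\Lambda]^r$.*
2. *Otherwise $P(y)\ge0$ for all positive $y$.*

*Proof.* For each variable $x$, add a variable $x'$ and the equation $(2x-1)(2-x)=(x'-2)^2$. This expresses $x\in[1/2,2]$. Let $\Phi$ be the sum of the squared residuals of all equations. The set $\{\Phi\le1\}$ is compact.

If the system is solvable, then $\Phi$ has a zero with coordinates in $[1/2,4]$. Otherwise $\Phi$ has no real zero, and the set $\{z\Phi=1,\ z\ge1\}$ is bounded. In that case Fact 2 gives $\Phi\ge2^{-2^\ell}$ everywhere, where $\ell$ is a fixed polynomial in the size of the system. Put
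$$P=\Phi+(8z_0-1)^2+16\sum_{j<\ell}(z_{j+1}-z_j^2)^2-z_\ell^2+4z_\ell^3 .$$
A zero of $\Phi$ together with $z_j=8^{-2^j}$ proves the first claim.

Suppose that $P<0$ at a positive point, and write $\zeta=z_\ell$. Then
$$\zeta<\tfrac14,\qquad \Phi<\zeta^2,\qquad z_0<\tfrac18(1+\zeta),\qquad z_{j+1}<z_j^2+\tfrac14\zeta .$$
Induction gives $z_j\le8^{-2^j}+\zeta/2$. Hence $\zeta\le2\cdot8^{-2^\ell}$ and $\Phi<2^{-2^\ell}$, so the system is solvable. ∎

Write $P=P_+-\sum_{i\in I}\mu_i$, where each $\mu_i$ is a monomial and $P_+$ is a sum of monomials. All coefficients are $1$, and repetitions are allowed. Let $N$ be the least power of two with $N\ge r+|I|+4$. Put $n=N-1$ and $h=8N^2$, and take the index set $I$ inside $\{r+4,\dots,n\}$.

For positive $u_1,\dots,u_n$, define
$$\theta=\frac{u_2}{u_3},\qquad y_j=\frac{u_{j+3}}{u_3},\qquad S=\sum_{i=1}^n u_i,\qquad W=\prod_{i=1}^n u_i^{N-i},\qquad \omega=W^{1/N},$$
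$$\Pi=\theta P_+(y)+\sum_{i\in I}\frac{u_i^2}{\theta\mu_i(y)}+2\sum_{i\notin I}u_i+4S^2+\theta^2+\frac{\omega}{\theta^6}+\sum_{i=1}^n\frac{u_i^{4h+4}}{\omega^2}.$$
Expand $\Pi$ into polynomially many *terms*, each a monomial with coefficient $1$. Every term $\pi$ satisfies $\pi^N=\prod_i u_i^{e_i}$ for polynomially bounded integers $e_i$. We call the terms of the last sum *guards*.

Below, $\tau>0$ is a small parameter. The constants in $O,\Theta,\Omega$ depend on the system but not on $\tau$.

**Lemma 4.** *If the system is not solvable, then $\Pi\ge2S+4S^2+\omega^{1/4}$ for all positive $u$. If it is solvable, then for every sufficiently small $\tau$ there is a $u$ with*
$$\omega=\tau^h,\quad u_1\le\tau^{h+6N},\quad \tau^3\le u_i\le\tau^{1/2}\ \ (i\ge2),\quad \Pi\le2S-\Omega(\tau).$$

*Proof.* We have $u_i^2/(\theta\mu_i)\ge2u_i-\theta\mu_i$. Also
$$\theta^2+\omega/\theta^6\ge(\theta^2)^{3/4}(\omega/\theta^6)^{1/4}=\omega^{1/4}.$$
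Therefore $\Pi\ge\theta P(y)+2S+4S^2+\omega^{1/4}$, which proves the first claim.

For the second, take $y$ from Lemma 3. Set $u_2=\tau^3$, $u_{j+3}=\tau^2y_j$ for $1\le j\le r$, and $u_i=\tau\mu_i(y)$ for $i\in I$. Set $u_i=\tau^2$ for all other $i\ge3$. Then $\theta=\tau$, and the bounds for $i\ge2$ hold.

Choose $u_1$ so that $\omega=\tau^h$. Then $u_1^n\le\tau^{hN-3n(n-1)/2}$. Since $hN/n\ge h+8N$, we get $u_1\le\tau^{h+6N}$. Each guard is at most $\tau^2$, so $\Pi-2S=\tau P(y)+O(\tau^2)$. ∎

### 3.5 The reduction

**Parameters.** Let $M$ be the least power of two with $M\ge h$ and $M\ge e_i+3$ for all exponents $e_i$ of all terms. Put $J=Mn+2$. For a large integer $\kappa$, define
$$A=2^{-1-J\kappa},\qquad B=2^{-1-Mn\kappa},\qquad w=2^{-n}(2A)^{1/M},$$
$$\gamma=2^{Mn-2}w,\qquad \varepsilon=2N^2(M^n\gamma)^{1/N},\qquad \tau=w^{1/(hN)} .$$
These satisfy
$$B^J=A^{Mn}/4,\qquad w^M=(A/2)^{Mn+1}/B^J,\qquad \gamma=(A/2)\,w^{1-M},\qquad \varepsilon=\Theta(\tau^h).\tag{5}$$

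All constants hidden in our estimates, and all thresholds for $\tau$, are bounded in terms of $2^{Mn}\Lambda$ raised to polynomially bounded positive or negative powers. So a $\kappa$ with polynomially many bits makes $\tau$ small enough. The binary logarithms of $A$, $B$ and $\varepsilon$ are then dyadic rationals with polynomially many digits.

**The graph.** Form a list consisting of the terms of $\Pi$ and $2N$ copies of the monomial $1$. To an entry $\pi$ with $\pi^N=\prod_i u_i^{e_i}$, associate the probe with parameters
$$m_i=(M-1)(N-i)-2-e_i\ \ge0 .$$
The graph $G$ is the following chain:

1. a scaler by $A$, followed by a spread;
2. $J$ copies of the associated probe for each entry of the list;
3. a collect;
4. a scaler by $\varepsilon/B$, a boost, a scaler by $1/(2\varepsilon)$, and a double whose output is high.

It can be constructed in polynomial time.

**The effect of a probe.** Given positive $x_0,\dots,x_n$, put
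$$u_i=\frac{x_{i-1}}{x_i},\qquad U=\prod_{i=1}^n(1-u_i),\qquad V=x_0\prod_{i=1}^nx_i^M .$$
Then $W^M=x_0^{Mn+1}/V$. In both directions of the proof we shall have
$$x_0=\big(1+O(\sqrt\varepsilon)\big)\frac A2,\qquad V=\big(1+O(\varepsilon)\big)B^J,\qquad p_i,q_i=\big(1+O(\varepsilon)\big)x_i\ \text{ in every probe}.\tag{6}$$
By (5), this implies $W=(1+O(\sqrt\varepsilon))w$. The probe associated with $\pi$ then satisfies
$$\frac{x_n^2}{x_0}\prod_{i=1}^n u_i^{-m_i}=x_0W^{1-M}\pi^N=\big(1+O(\sqrt\varepsilon)\big)\gamma\pi^N.\tag{7}$$
Write $\delta_i=\ln(p_i/q_i)$. If all $u_i\le1/2$, then by (7) both (3) and its admissible version take the form
$$\prod_{i=0}^n\delta_i>\big(1+O(\sqrt\varepsilon)\big)\,\gamma\,U\pi^N.\tag{8}$$

Call $\delta_0+M\sum_{i\ge1}\delta_i$ the *loss* of the probe, and let $E$ be the total loss of all probes. Across the probes, the product $p_0\prod_{i\ge1}p_i^M$ is multiplied by exactly $e^{-E}$.

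**Lemma 5.** *If $G$ is $\mathbb S^2$-stretchable, then the system is solvable.*

*Proof.* Apply Lemma 1 to a straight-line drawing. Let $x_0,\dots,x_n$ be the outputs of the spread, and let $z$ be the output of the collect. Write $x_0=(1+\psi)A/2$. The input of the spread is less than $A$, so (1) gives
$$V<A^{Mn-2}x_0(A-x_0)=B^J(1-\psi^2).$$
Part 4 of the chain forces $v(1+v)>\varepsilon$ for $v=\varepsilon z/B$. Hence $v>\varepsilon/(1+\varepsilon)$ and $z>Be^{-\varepsilon}$. Together with (4), this yields
$$B^Je^{-J\varepsilon}<z^J<Ve^{-E}<B^J(1-\psi^2)e^{-E}.$$
Therefore
$$E+\psi^2<J\varepsilon.\tag{9}$$
All $\delta_i$ are positive, so (6) holds.

By (2) and (7), $\gamma\pi^N=O(1)$ for every term $\pi$. For the $i$th guard this says $u_i^{(4h+4)N}=O(w)$, so $u_i=O(\tau^{1/5})$. Thus $S\le1/2$, the inputs of every probe increase, and (8) applies.

By the inequality of arithmetic and geometric means, a probe associated with $\pi$ has loss at least
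$$N\Big(M^n\prod_{i=0}^n\delta_i\Big)^{1/N}\ge\big(1-O(\sqrt\varepsilon)\big)\frac{\varepsilon}{2N}\,U^{1/N}\pi .$$
Summing over all probes and using (9), we obtain
$$U^{1/N}\Big(1+\frac{\Pi}{2N}\Big)\le1+O(\sqrt\varepsilon).$$
Taking $N$th powers and using $U\ge1-S$ gives
$$(1-S)(1+\Pi/2)\le1+O(\tau^{h/2}).$$

Suppose that the system is not solvable. For $S\le1/2$ we have $(1-S)(1+S+2S^2)\ge1$. So by Lemma 4 the left side is at least $1+\omega^{1/4}/4=1+\Omega(\tau^{h/4})$. This is a contradiction. ∎

**Lemma 6.** *If the system is solvable, then $G$ is $\mathbb R^2$-stretchable.*

*Proof.* By Lemma 2, it suffices to find admissible values. Take $u$ from Lemma 4, and put $x_0=A/2$ and $x_i=x_{i-1}/u_i$. Then $W=w$, and so $V=B^J$ by (5).

We first bound $x_n/B$. We have $A/B=O(w^{2M/J})$, $u_1\ge w^{1/n}$, and $u_i\ge\tau^3$ for $i\ge2$. Hence
$$x_n/B=O\big(w^{(1-4/J)/n}\,\tau^{-3n}\big)=O(\tau^{h+4N}).\tag{10}$$
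The last step uses $hN/n\ge h+8N$ and $4hN/(nJ)\le N$.

*The spread.* Give it the outputs $e^{-\varepsilon\tau^2}x_i$. For $p=A$ and $q_i=x_i$, inequality (1) would be an equality. Our choice creates a relative margin $\Omega(\varepsilon\tau^2)$. Admissibility costs only a factor $1+O(u_1)$, and $u_1\le\tau^{h+6N}$. So an input slightly below $A$ is admissible, and the first scaler can supply it.

*The probes.* In a probe associated with $\pi$, choose the outputs so that
$$\delta_0=M\delta_1=\dots=M\delta_n=(1+\tau^2)\frac{\varepsilon}{2N^2}\,U^{1/N}\pi .$$
Every entry $\pi$ is at most $1$, so (6) holds, and the inputs and outputs interlace as required. Moreover $\prod_i\delta_i=(1+\tau^2)^N\gamma U\pi^N$. This implies (8), because $\sqrt\varepsilon=O(\tau^{h/2})$. By Lemma 4, the total loss is
$$E=J\varepsilon(1+\tau^2)\,U^{1/N}\Big(1+\frac{\Pi}{2N}\Big)\le J\varepsilon(1+\tau^2)\,e^{(\Pi-2S)/(2N)}\le J\varepsilon\big(1-\Omega(\tau)\big).$$

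*The collect.* Give it the output $z=Be^{-\varepsilon(1-\tau^2)}$. The right side of (4) equals $B^Je^{-E-(Mn+1)\varepsilon\tau^2}$. This exceeds $z^J$ by a factor $1+\Omega(\varepsilon\tau)$. By (10), admissibility costs only a factor $1+O(\tau^{h+4N})$. Also by (10), all inputs and outputs of the probes are less than $z<1$.

*The end of the chain.* For $v=\varepsilon z/B$ we have
$$v(1+v)=\varepsilon\big(1+\varepsilon\tau^2+O(\varepsilon^2)\big)>\varepsilon .$$
Choose each remaining value just below its upper bound. The last value is then greater than $1$, and all the others are less than $1$. ∎

Lemmas 5 and 6 prove Theorem 1. In the drawing from Lemma 2, the segments $X,Y,Z$ extend to lines without further crossings. So the same reduction proves $\exists\mathbb R$-hardness for aligned graphs with three pseudolines.

## 4 Concluding Remarks

Eades et al. [7] showed that 1-skew graphs may need exponential area. Three extra edges already force the doubly exponential behaviour known for arbitrary point configurations [10].

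**Theorem 2.** *For each $j\ge1$ there is an $\mathbb R^2$-stretchable 3-skew graph with $O(j)$ vertices that has the following property. Every straight-line drawing on the integer grid with the same embedding on the sphere has width or height $2^{\Omega(2^j)}$.*

*Proof.* Take the chain formed by a half and $j$ squares. It is $\mathbb R^2$-stretchable by Lemma 2. By Lemma 1, its last terminal $v$ has value less than $2^{-2^j}$ in every drawing.

Suppose that all coordinates are integers in $[0,D]$. Let $f$ and $g$ be the affine functions, given by the usual determinants, that vanish on $X$ and $Y$ respectively. Let $z_1,z_2$ be the ends of $Z$. The value of $v$ is
$$\frac{f(v)\,\big(g(z_1)-g(z_2)\big)}{g(v)\,\big(f(z_1)-f(z_2)\big)} .$$
This is a quotient of nonzero integers of size $O(D^4)$. Hence $D^4=\Omega(2^{2^j})$. ∎

We finish with one extra edge and a prescribed external face. Let $G$ be a topological graph in the plane whose crossings all lie on the edge $(s,t)$. Let $K$ be the subgraph formed by the edges that cross $(s,t)$ or are incident with $s$ or $t$.

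**Theorem 3.** *The graph $G$ is $\mathbb R^2$-stretchable if and only if the following conditions hold.*

1. *No edge crosses $(s,t)$ more than once.*
2. *Both $s$ and $t$ lie on the external face of $K$.*
3. *For every edge $e$ outside $K$, at least one of $s$ and $t$ lies on the external face of $K+e$.*

*These conditions can be tested in linear time.*

*Proof.* Perturb a straight-line drawing so that no other vertex lies on the line through $s$ and $t$. The two open rays that extend $(s,t)$ avoid $K$, and any other edge meets at most one of them. This proves necessity.

For sufficiency, build a network with unit capacities. Its nodes are the faces of $G$, the vertices $s$ and $t$, and a sink. Each edge outside $K$ is uncrossed, and gives an undirected link between the faces on its two sides. Add arcs to $s$ and to $t$ from their incident faces, and one arc from each of $s$ and $t$ to the sink.

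By condition 2, both $s$ and $t$ can be reached from the external face through faces alone. So no single arc separates the external face from the sink. By condition 3, no single link does. Menger's theorem gives two edge-disjoint paths from the external face, one to $s$ and one to $t$.

Draw these paths as curves that start at infinity. Where they cross inside a face, exchange their continuations and discard loops. Together with $(s,t)$ they now form a simple curve $L$. By construction and condition 1, $L$ meets every edge of $G-(s,t)$ at most once. Apply Fact 3 to $G-(s,t)$ and $L$, and draw $(s,t)$ along the resulting line.

Given condition 1, conditions 2 and 3 together say that the network carries a flow of value two. The network has linear size, and two augmenting path searches decide this. ∎

## 5 Open Problems

The main remaining case is $k=2$, for which we have neither a hardness proof nor a characterization. Our reduction uses $Z$ only to supply the constant $1$. Without $Z$, scaling one axis changes all values, and we have found no substitute for this constant. On the other hand, the proof of Theorem 3 does not extend, because Fact 3 fails for two pseudolines [13]. Is stretchability of 2-skew graphs decidable in polynomial time, or at least in NP?

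A second question concerns the mutual position of the extra edges. Ours cross pairwise. Does the problem remain hard for some fixed $k$ when the $k$ extra edges are pairwise disjoint?

## References

1. M. Abrahamsen, A. Adamaszek, T. Miltzow. The art gallery problem is ∃ℝ-complete. *J. ACM* 69(1), 2022.
2. M. Abrahamsen, T. Miltzow, N. Seiferth. Framework for ∃ℝ-completeness of two-dimensional packing problems. FOCS 2020.
3. A. Arroyo, J. Bensmail, R. B. Richter. Extending drawings of graphs to arrangements of pseudolines. arXiv:1804.09317.
4. S. Basu, M.-F. Roy. Bounding the radii of balls meeting every connected component of semi-algebraic sets. *J. Symbolic Comput.* 45, 2010.
5. G. Da Lozzo, V. Dujmović, F. Frati, T. Mchedlidze, V. Roselli. Drawing planar graphs with many collinear vertices. *J. Comput. Geom.* 9, 2018.
6. E. Di Giacomo, P. Eades, G. Liotta, H. Meijer, F. Montecchiani. Polyline drawings with topological constraints. ISAAC 2018.
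7. P. Eades, S.-H. Hong, G. Liotta, N. Katoh, S.-H. Poon. Straight-line drawability of a planar graph plus an edge. WADS 2015; arXiv:1504.06540.
8. J. Erickson, I. van der Hoog, T. Miltzow. Smoothing the gap between NP and ∃ℝ. FOCS 2020.
9. H. Förster, P. Kindermann, T. Miltzow, I. Parada, S. Terziadis, B. Vogtenhuber. Geometric thickness of multigraphs is ∃ℝ-complete. arXiv:2312.05010.
10. J. E. Goodman, R. Pollack, B. Sturmfels. Coordinate representation of order types requires exponential storage. STOC 1989.
11. T. Mchedlidze, M. Radermacher, I. Rutter. Aligned drawings of planar graphs. *J. Graph Algorithms Appl.* 22, 2018; arXiv:1708.08778.
12. N. E. Mnëv. The universality theorems on the classification problem of configuration varieties and convex polytopes varieties. *Lecture Notes in Math.* 1346, 1988.
13. M. Radermacher, I. Rutter, P. Stumpf. Towards a characterization of stretchable aligned graphs. arXiv:2008.06300.
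14. M. Schaefer. Complexity of geometric $k$-planarity for fixed $k$. *J. Graph Algorithms Appl.* 25, 2021.
15. M. Schaefer, D. Štefankovič. Fixed points, Nash equilibria, and the existential theory of the reals. *Theory Comput. Syst.* 60, 2017.
16. P. W. Shor. Stretchability of pseudolines is NP-hard. In *Applied Geometry and Discrete Mathematics*, AMS, 1991.
17. C. Thomassen. Rectilinear drawings of graphs. *J. Graph Theory* 12, 1988.
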